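\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbb E}\newcommand{\bR}{\mathbb R}

\begin{document}
\title{Subsequences of the bi-parameter Haar System\\
and isomorphic Types in $L^p(L^q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to isomorphism, the subspaces of $L^p(L^q)$, $1<p,q<\infty$, spanned by subsequences of the bi-parameter Haar system. Each is a direct sum of spaces from a list of twelve, and the summands can be read off from the underlying collection of dyadic rectangles.

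If $p$, $q$ and $2$ are distinct, exactly $43$ isomorphic types occur. This is the two-parameter counterpart of the theorem of Gamlen and Gaudet.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Banach spaces
$$X(\cA)=\overline{\operatorname{span}}\,\{h_I(x)h_J(y): I\times J\in\cA\}\subseteq L^p(L^q),\qquad 1<p,q<\infty,$$
where $\cA$ is an infinite collection of dyadic rectangles in $[0,1)^2$. Scalars are real, and the norm is
$$\|f\|_{p,q}=\Big(\int_0^1\Big(\int_0^1|f(x,y)|^q\,dy\Big)^{p/q}dx\Big)^{1/p}.$$

In one parameter these spaces are described by a theorem of Gamlen and Gaudet \cite{GG}. For a collection $\cI$ of dyadic intervals, let $\sigma(\cI)$ be the set of points lying in infinitely many members of $\cI$. If $\cI$ is infinite, the span of $\{h_I:I\in\cI\}$ in $L^p$ is isomorphic to $L^p$ when $|\sigma(\cI)|>0$, and to $\ell^p$ otherwise. We solve the corresponding problem for rectangles.

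\begin{problem}
Which Banach spaces occur as $X(\cA)$, and how does the isomorphic type depend on $\cA$?
\end{problem}

The answer involves two spaces besides the iterated $\ell^p$ and $L^p$ spaces. The first is $K=(\sum_n\ell^q_n)_{\ell^p}$. The second is $F(E)$, where $E$ is a Banach space. It consists of the sequences $(g_n)_{n\ge0}$ of functions $g_n:[0,1)\to E$, with $g_n$ constant on the dyadic intervals of length $2^{-n}$, for which
$$\|(g_n)\|=\Big\|\Big(\sum_n\|g_n(\cdot)\|_E^q\Big)^{1/q}\Big\|_{L^p}<\infty .$$
Thus $F(\bR)$ is a Triebel--Lizorkin sequence space \cite{FJ}. We arrange twelve spaces $B_{ij}$ in an array, with $i$ the row and $j$ the column:
\begin{equation}\label{array}
\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
1& & &\ell^q&L^q\\
2&\ell^p&K&\ell^p(\ell^q)&\ell^p(L^q)\\
3& & &F(\ell^q)&F(L^q)\\
4&L^p&L^p(K)&L^p(\ell^q)&L^p(L^q)
\end{array}
\end{equation}

Next we attach to each of them a condition on $\cA$. We call $I$ the $x$-side and $J$ the $y$-side of $I\times J$. The rectangle \emph{lies above} the points of $I$.
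\begin{itemize}
\item Let $\cA_I=\{J:I\times J\in\cA\}$. The interval $I$ is \emph{occupied} if $\cA_I\neq\emptyset$, \emph{rich} if $\cA_I$ is infinite, and \emph{full} if $|\sigma(\cA_I)|>0$.
\item For $x\in I$ let $\cJ_I(x)=\bigcup\{\cA_{I'}:x\in I'\subseteq I\}$. The interval $I$ is \emph{$n$-crowded} if $\#\cJ_I(x)>n$ on a subset of $I$ of measure at least $|I|/2$.
\item $\cT(x)$ is the collection of those $J$ which are the $y$-side of infinitely many rectangles of $\cA$ above $x$.
\item $\Gamma$ is the set of those $x$ above which lie rectangles of $\cA$ of arbitrarily small diameter.
\item $\Omega$ is the set of points $(x,y)$ contained in rectangles of $\cA$ of arbitrarily small diameter.
\end{itemize}
A space of the array is \emph{admissible} for $\cA$ if the condition next to it holds.
\begin{center}
\begin{tabular}{l|l}
$\ell^q$&some interval is rich\\
$L^q$&some interval is full\\ \hline
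$\ell^p$&infinitely many intervals are occupied\\
$K$&for every $n$, infinitely many intervals are $n$-crowded\\
$\ell^p(\ell^q)$&infinitely many intervals are rich\\
$\ell^p(L^q)$&infinitely many intervals are full\\ \hline
$F(\ell^q)$&$|\Gamma|>0$\\
$F(L^q)$&$|\sigma(\{I:I\text{ is full}\})|>0$\\ \hline
$L^p$&$\cT(x)\neq\emptyset$ on a set of positive measure\\
$L^p(K)$&$\#\cT(x)$ is not essentially bounded\\
$L^p(\ell^q)$&$\cT(x)$ is infinite on a set of positive measure\\
$L^p(L^q)$&$|\Omega|>0$
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and let $\cA$ be infinite. Then $X(\cA)$ is isomorphic to the direct sum of the spaces admissible for $\cA$.
\end{theorem}

Write $B_{ij}\le B_{kl}$ if $i\le k$ and $j\le l$. An \emph{ideal} is a subset of the array which contains, with each of its members, all smaller ones.

\begin{theorem}\label{count}
Suppose that $p$, $q$ and $2$ are distinct. The isomorphic types of the spaces $X(\cA)$, with $\cA$ infinite, are the direct sums over the non-empty ideals of \eqref{array}. One such sum is isomorphic to a complemented subspace of another if and only if the first ideal is contained in the second. There are exactly $43$ types.
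\end{theorem}

In particular, for such exponents $X(\cA)$ is isomorphic to $L^p(L^q)$ precisely when $|\Omega|>0$. These results relate to earlier work in the following ways.
\begin{enumerate}
\item In one parameter, M\"uller \cite{M} found the three types that occur in dyadic $H^1$. Speckhofer \cite{S} recently showed that in $L^1$ the even levels span a space different from $L^1$ and $\ell^1$. We know of no earlier classification in $L^p(L^q)$ for $p\ne q$.
\item Complemented block bases of the bi-parameter Haar system were built by Capon \cite{C} to prove that $L^p(L^q)$ is primary, and by Laustsen, Lechner and M\"uller \cite{LLM} to factor the identity. Their blocks satisfy a local product condition. A general collection $\cA$ has no product structure, and some of our blocks consist of overlapping rectangles.
\item To handle the overlap we replace each rectangle by a large subset and apply Bourgain's version of Stein's inequality. This argument is used for rearrangements with supporting trees by Kamont and M\"uller \cite[Section 2]{KM}. See also \cite[Proposition 2.7]{FJ}.
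\item Some of the non-isomorphisms in Theorem~\ref{count} are known; see \cite{LP}, and \cite{AB} for mixed-norm Lebesgue spaces. We prove all of them by one argument.
\end{enumerate}

Section~\ref{prel} collects the tools. In Section~\ref{upper} we cut $\cA$ into finitely many parts, each spanning a complemented subspace of an admissible space. In Section~\ref{lower} we embed each admissible space complementably into $X(\cA)$ and deduce Theorem~\ref{main}. Section~\ref{distinct} tells the spaces apart and proves Theorem~\ref{count}.

\section{Preliminaries}\label{prel}

\paragraph{Intervals and rectangles.}
Let $\cD$ be the collection of dyadic intervals in $[0,1)$, and $\cD_n$ the collection of those of length $2^{-n}$. The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. We put $h_{I\times J}=h_I\otimes h_J$. Constants in $\approx$ depend only on $p$ and $q$ unless we say otherwise.

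\paragraph{The square function.}
We have (\cite{C}, see also \cite{LLM})
\begin{equation}\label{square}
\Big\|\sum a_Rh_R\Big\|_{p,q}\approx\Big\|\Big(\sum a_R^21_R\Big)^{1/2}\Big\|_{p,q}.
\end{equation}
Hence the orthogonal projections onto the spaces $X(\cA)$ are uniformly bounded. The dual of $X(\cA)$ is the span of the same functions in $L^{p'}(L^{q'})$.

\paragraph{The strong maximal function.}
Let $Mf(z)=\sup_{R\ni z}|R|^{-1}\int_R|f|$, the supremum being taken over dyadic rectangles. Doob's inequality in each variable gives $\|Mf\|_2\le4\|f\|_2$. Consequently, at almost every point $z$ of a measurable set $C$, we have $|R\cap C|/|R|\to1$ as the diameter of $R\ni z$ tends to $0$.

\paragraph{Pe{\l}czy\'nski's decomposition method.}
We write $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$. Suppose that $\ell^r(B)\prec B$ for some $r$. Then $B\simeq\ell^r(B)$, and \cite{P}
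\begin{equation}\label{pel}
X\prec B\ \Longrightarrow\ X\oplus B\simeq B,\qquad\qquad B\prec X\ \Longrightarrow\ X\oplus B\simeq X .
\end{equation}
Every space in \eqref{array} has this property, with $r=q$ in the first row and $r=p$ in the others. Only $F(E)$ needs a comment. Put
$$N_m=[2^{-m},2^{-m+1}),\qquad \cN=\{N_m:m\ge1\}.$$
The sequences supported in $N_m$ with $g_n=0$ for $n<m$ form an isometric copy of $F(E)$. These copies span a $1$-complemented $\ell^p$-sum.

\paragraph{Models.}
For $I\in\cD_n$ and $J\in\cD$, let $J^I$ be the image of $J$ under the increasing affine map of $[0,1)$ onto $N_{n+1}$. Each space $B$ in \eqref{array} is isomorphic to $X(\cM)$ for a \emph{model} collection $\cM$:
$$
\begin{array}{ll@{\qquad}ll}
\ell^q:&\{[0,1)\}\times\cN&L^q:&\{[0,1)\}\times\cD\\
\ell^p:&\cN\times\{N_1\}&K:&\{N_m\times N_k:k\le m\}\\
\ell^p(\ell^q):&\cN\times\cN&\ell^p(L^q):&\cN\times\cD\\
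F(\ell^q):&\{I\times J^I:I\in\cD,\,J\in\cN\}&F(L^q):&\{I\times J^I:I,J\in\cD\}\\
L^p:&\cD\times\{N_1\}&L^p(K):&\{I\times N_k:I\subseteq N_m,\,k\le m\}\\
L^p(\ell^q):&\cD\times\cN&L^p(L^q):&\cD\times\cD
\end{array}
$$
This follows from \eqref{square} and the standard fact that $L^p(E)$ is isomorphic to its mean zero part, uniformly in $E$. Comparing the models shows that $B\le B'$ implies $B\prec B'$.

\paragraph{Trees and coverings.}
For $G\subseteq[0,1)$ of positive measure and $I\in\cD$, put
$$G[I]=\{x\in G:|G\cap[0,x]|/|G|\in I\}.$$
With respect to normalised measure on $G$, the family $(1_{G[I]})$ has the same joint distribution as $(1_I)$.

Lebesgue's density theorem, followed by passage to maximal intervals, gives the following.
\begin{itemize}
\item[(V)] Let $G\subseteq\sigma(\cI)$ and $|G|>0$. There are finitely many pairwise disjoint $I\in\cI$, as short as we please, such that $|I\cap G|\ge|I|/2$ for each of them and $\sum|I|\ge|G|/2$.
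\end{itemize}

Finally, countably many sets of positive measure contain pairwise disjoint subsets of positive measure. Indeed, choose subsets whose measures decrease by a factor of at least $4$, and remove from each the later ones.

\paragraph{Supporting sets.}
Let $\bE_m$ be the conditional expectation with respect to $\cD_m$. If $E$ is a UMD space and $(\varepsilon_\alpha)$ are independent signs, Bourgain's version of Stein's inequality \cite[Theorem 4.2.23]{HNVW} states that
$$\operatorname*{Ave}_\varepsilon\Big\|\sum\varepsilon_\alpha\bE_{m_\alpha}f_\alpha\Big\|_{L^p(E)}\le C_{p,E}\operatorname*{Ave}_\varepsilon\Big\|\sum\varepsilon_\alpha f_\alpha\Big\|_{L^p(E)} .$$

\begin{lemma}\label{support}
If $S_R\subseteq R$ and $|S_R|\ge\delta|R|$, then
$$\Big\|\Big(\sum a_R^21_{S_R}\Big)^{1/2}\Big\|_{p,q}\le\Big\|\Big(\sum a_R^21_R\Big)^{1/2}\Big\|_{p,q}\le\frac{C_{p,q}}\delta\Big\|\Big(\sum a_R^21_{S_R}\Big)^{1/2}\Big\|_{p,q}.$$
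\end{lemma}
\begin{proof}
For $R\in\cD_m\times\cD_n$ we have $1_R\le\delta^{-1}\bE^x_m\bE^y_n1_{S_R}$. By the Khintchine--Kahane inequality, averages over signs in $L^p(L^q)$ are equivalent to square functions. So Stein's inequality with $E=L^q$ removes the operators $\bE_m^x$. Its scalar form in $L^q$, applied for each fixed $x$, removes the operators $\bE^y_n$.
\end{proof}

\section{Decomposing a collection of rectangles}\label{upper}

In this section we prove one half of Theorem~\ref{main}.

\begin{theorem}\label{cut}
Every infinite $\cA$ is a disjoint union of finitely many collections $\cC$, each satisfying $X(\cC)\prec B$ for some $B$ admissible for $\cA$.
\end{theorem}

\subsection{Splitting along a null set}

The next proposition does the work that stopping times do in one parameter. The weight in its proof comes from the iteration of Rubio de Francia \cite{RdF}.

\begin{proposition}\label{split}
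Let $V_1\supseteq V_2\supseteq\cdots$ be measurable subsets of $[0,1)^2$ with $|V_k|\to0$. There are a partition $\cR_0,\cR_1,\dots$ of all dyadic rectangles and integers $k(0)<k(1)<\cdots$ such that no rectangle of $\cR_i$ is contained in $V_{k(i)}$, and the following hold for $f_i\in X(\cR_i)$.
\begin{enumerate}
\item[(a)] $\|\sum f_i\|_{p,q}\approx\|(\sum|f_i|^q)^{1/q}\|_{p,q}$.
\item[(b)] If each $V_k$ has the form $V_k'\times[0,1)$, then $\|\sum f_i\|_{p,q}\approx(\sum\|f_i\|_{p,q}^p)^{1/p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k_1<k_2<\cdots$ with $|V_{k_m}|\le4^{-m}$, and put
$$w=1+\sum_{m\ge1}1_{V_{k_m}},\qquad W=\sum_{n\ge0}8^{-n}M^nw .$$
Then $W\in L^2$, $W\ge w$ and $MW\le8W$. Let $W_R$ be the mean of $W$ over $R$, and define
$$\cR_i=\{R:2^i\le W_R<2^{i+1}\}.$$
If $R\subseteq V_{k_m}$, then $W_R>m$. So we may take $k(i)=k_{2^{i+1}}$.

We have $W\ge W_R/8$ on $R$. The set $S_R=R\cap\{W\le2W_R\}$ has measure at least $|R|/2$. For $R\in\cR_i$ it follows that
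$$S_R\subseteq H_i=\{2^{i-3}\le W<2^{i+2}\},$$
and no point lies in more than five of the sets $H_i$. Write $f_i=\sum_{\cR_i}a_Rh_R$ and $g_i=(\sum_{\cR_i}a_R^21_{S_R})^{1/2}$. By \eqref{square}, Lemma~\ref{support} and the bounded overlap,
$$\Big\|\sum f_i\Big\|_{p,q}\approx\Big\|\Big(\sum g_i^2\Big)^{1/2}\Big\|_{p,q}\approx\Big\|\Big(\sum g_i^q\Big)^{1/q}\Big\|_{p,q}.$$

Now move $f_i$ into the strip $[0,1)\times N_{i+1}$ by an affine change of $y$, and multiply it by $|N_{i+1}|^{-1/q}$. The sum of the moved functions is a Haar series, and its norm is $\|(\sum|f_i|^q)^{1/q}\|_{p,q}$. Applying \eqref{square} and Lemma~\ref{support} to this series shows that its norm is also equivalent to $\|(\sum g_i^q)^{1/q}\|_{p,q}$. This proves (a).

In case (b), $W$ depends only on $x$. Hence for each $x$ at most five of the functions $g_i(x,\cdot)$ are non-zero, and
$$\Big\|\Big(\sum g_i^2\Big)^{1/2}\Big\|_{p,q}^p\approx\sum\|g_i\|_{p,q}^p\approx\sum\|f_i\|_{p,q}^p .\qedhere$$
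\end{proof}

For a collection $\cC$ put
$$U^x_k=\bigcup\{I\times J\in\cC:|I|\le2^{-k}\},\qquad U^y_k=\bigcup\{I\times J\in\cC:|J|\le2^{-k}\}.$$
Let $\pi U$ denote the union of the vertical segments $\{x\}\times[0,1)$ that meet $U$. We consider five conditions on $\cC$:
$$
\begin{array}{lll}
\text{(x0) finitely many $x$-sides},&\text{(x1) }|\pi U_k^x|\to0,&\text{(x2) }|U^x_k|\to0,\\[2pt]
&\text{(y1) }|\pi U_k^y|\to0,&\text{(y2) }|U^y_k|\to0 .
\end{array}
$$

\begin{proposition}\label{table}
If $\cC$ satisfies the conditions of a row and a column below, then $X(\cC)\prec B$ for the corresponding entry $B$.
$$
\begin{array}{c|ccc}
&\mathrm{(y1)}&\mathrm{(y2)}&\text{none}\\ \hline
\mathrm{(x0)}&&\ell^q&L^q\\
\mathrm{(x1)}&K&\ell^p(\ell^q)&\ell^p(L^q)\\
\mathrm{(x2)}&&F(\ell^q)&F(L^q)\\
\text{none}&L^p(K)&L^p(\ell^q)&L^p(L^q)
\end{array}
$$
\end{proposition}

\begin{proof}
By Proposition~\ref{split}(a), the map $f\mapsto(f_i)$ embeds $X(\cC)$ into $L^p(\ell^q(L^q))$. By the identification used in its proof, the image is spanned by a subsequence of the Haar system. It is therefore complemented in every closed subspace that contains it.

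If $V_k\supseteq U^y_k$, then $f_i$ is $\cD_{k(i)}$-measurable in $y$, so it takes values in a copy of $\ell^q_{2^{k(i)}}$. If $V_k\supseteq U^x_k$, then $f_i$ is $\cD_{k(i)}$-measurable in $x$, and we may regard it as the $k(i)$-th term of a sequence in $F(L^q)$. Thus the choices $V_k=U^y_k$, $U^x_k$ and $U^x_k\cup U^y_k$ give the entries $L^p(\ell^q)$, $F(L^q)$ and $F(\ell^q)$.

Suppose that all $x$-sides are longer than $2^{-k}$. Then $X(\cC)$ is complemented in $\ell^p_{2^k}(L^q)$. Under (y2), the first embedding above also gives $X(\cC)\prec\ell^p_{2^k}(\ell^q)$. In both cases the constants depend only on $p,q$. This proves the first row. Applying it to the summands in Proposition~\ref{split}(b), with $V_k=\pi U^x_k$, gives $\ell^p(\ell^q)$ and $\ell^p(L^q)$.

Finally, apply (b) with $V_k=\pi U^y_k$, or with $V_k=\pi U_k^x\cup\pi U^y_k$. The summands are uniformly complemented in spaces $L^p(\ell^q_d)$, or $\ell^p_d(\ell^q_d)$ respectively. This gives the first column.
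\end{proof}

\begin{lemma}\label{quiet}
Suppose that no $x$-side of $\cC$ is $n$-crowded for $\cC$. Then $X(\cC)\prec L^p$. If in addition $\cC$ satisfies {\rm(x1)}, then $X(\cC)\prec\ell^p$.
\end{lemma}

\begin{proof}
For an $x$-side $I$, the set $S_I=\{x\in I:\#\cJ_I(x)\le n\}$ has measure at least $|I|/2$. Fix $x$. The rectangles $I\times J\in\cC$ with $x\in S_I$ have at most $n$ different $y$-sides, as one sees by looking at the largest such $I$. Hence, with constants depending on $n$,
$$\Big\|\Big(\sum c_{I\times J}^2\,1_{S_I}(x)\,|J|^{-2/q}1_J\Big)^{1/2}\Big\|_{L^q}\approx\Big(\sum c_{I\times J}^2\,1_{S_I}(x)\Big)^{1/2}.$$
Take $L^p$ norms and apply Lemma~\ref{support} on both sides. We obtain
$$\Big\|\sum c_{I\times J}|J|^{-1/q}h_{I\times J}\Big\|_{p,q}\approx\Big\|\Big(\sum c^2_{I\times J}1_I\Big)^{1/2}\Big\|_{L^p}.$$
Each $I$ is the $x$-side of at most $n$ rectangles. So $X(\cC)$ is a direct sum of $n$ spaces, each isomorphic to the span of a set of Haar functions in $L^p$. The theorem of Gamlen and Gaudet finishes the proof.
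\end{proof}

\subsection{Proof of Theorem~\ref{cut}}

If $|\Omega|>0$, there is nothing to prove. Assume that $|\Omega|=0$.

\paragraph{The recurrent part.}
Put $T_J=\{x:J\in\cT(x)\}$. Choose $\varepsilon_J\in(0,1/2)$ with $\sum_J\varepsilon_J<\infty$, and let
$$\cA'=\{I\times J\in\cA:|I\setminus T_J|<\varepsilon_J|I|\}.$$
Fix $J$. Summing over maximal intervals, we see that the union of the $I$ with $I\times J\in\cA'$ exceeds $T_J$ by a set of measure at most $\varepsilon_J$. By the Borel--Cantelli lemma, the following holds for almost every $x$:
\begin{equation}\label{extra}
\text{only finitely many rectangles of $\cA'$ above $x$ have their $y$-side outside $\cT(x)$.}
\end{equation}
If $y\in\sigma(\cT(x))$, then $(x,y)\in\Omega$. So \eqref{extra} shows that $\cA'$ satisfies (y2). There are four cases.
\begin{itemize}
\item $\cT(x)$ is infinite on a set of positive measure. Then $L^p(\ell^q)$ is admissible, and $X(\cA')\prec L^p(\ell^q)$.
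\item $\#\cT(x)$ is finite almost everywhere but not essentially bounded. Then $L^p(K)$ is admissible. By \eqref{extra}, $\cA'$ satisfies (y1), so $X(\cA')\prec L^p(K)$.
\item The essential supremum of $\#\cT(x)$ is $n$, with $1\le n<\infty$. Let $D_k$ be the set of $x$ such that the rectangles $I\times J\in\cA'$ above $x$ with $|I|\le2^{-k}$ have at most $n$ different $y$-sides. By \eqref{extra}, the sets $D_k$ increase to a set of full measure. A density point of $D_k$ lies in only finitely many intervals that are $n$-crowded for $\cA'$. We delete from $\cA'$ all rectangles with such an $x$-side. By Lemma~\ref{quiet}, the remaining collection, again called $\cA'$, satisfies $X(\cA')\prec L^p$. The space $L^p$ is admissible.
\item $\cT(x)=\emptyset$ almost everywhere. Then $\cA'=\emptyset$.
\end{itemize}

Put $\cA''=\cA\setminus\cA'$. In every case,
\begin{equation}\label{transient}
|\sigma(\{I:I\times J\in\cA''\})|=0\qquad\text{for each }J .
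\end{equation}
Indeed, the set in \eqref{transient} is contained in $T_J$. At a density point of $T_J$, all short intervals $I$ satisfy $|I\setminus T_J|<\varepsilon_J|I|$. Moreover, almost every $x$ has only finitely many deleted $x$-sides containing it.

\paragraph{The part over full intervals.}
A point of $\bigcap_kU^x_k$, formed for $\cA''$, lies either in $\Omega$ or in infinitely many rectangles of $\cA''$ with a common $y$-side. By \eqref{transient}, $\cA''$ satisfies (x2).

Let $\cC_1$ consist of the rectangles of $\cA''$ whose $x$-side is full for $\cA$. Then $X(\cC_1)\prec F(L^q)$. If this space is not admissible, then (x1) holds and $X(\cC_1)\prec\ell^p(L^q)$. If that one is not admissible, then (x0) holds and $X(\cC_1)\prec L^q$. If $L^q$ is not admissible either, then $\cC_1=\emptyset$.

\paragraph{The remaining part.}
Let $\cC_2=\cA''\setminus\cC_1$. A point of $\bigcap_kU^y_k$, formed for $\cC_2$, lies either in $\bigcap_kU^x_k$ or in one of the null sets $I\times\sigma(\cA_I)$ with $I$ not full. So $\cC_2$ satisfies (x2) and (y2), and $X(\cC_2)\prec F(\ell^q)$. If $|\Gamma|>0$, we are done.

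Suppose that $|\Gamma|=0$. A point $x$ in infinitely many $x$-sides of $\cC_2$ lies either in $\Gamma$ or in one of the null sets \eqref{transient}. So $\cC_2$ satisfies (x1). Let $\cC_3$ consist of its rectangles with $x$-side rich for $\cA$, and put $\cC_4=\cC_2\setminus\cC_3$.

We have $X(\cC_3)\prec\ell^p(\ell^q)$. If this space is not admissible, then $X(\cC_3)\prec\ell^q$. If $\ell^q$ is not admissible, then $\cC_3=\emptyset$.

Only finitely many rectangles of $\cC_4$ lie above almost every $x$. Hence (y1) holds and $X(\cC_4)\prec K$. Suppose that $K$ is not admissible. Then for some $n$ only finitely many intervals are $n$-crowded. After removing the finitely many rectangles of $\cC_4$ over these intervals, Lemma~\ref{quiet} applies. Thus $X(\cC_4)\prec\ell^p$. If $\ell^p$ is not admissible, then $\cC_4$ is finite. In that case $X(\cC_4)\prec\ell^q$, and $\ell^q$ is admissible because $\cA$ is infinite. \qed

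\section{Block bases with supporting sets}\label{lower}

We now prove the other half of Theorem~\ref{main}.

\begin{theorem}\label{embed}
If $B$ is admissible for $\cA$, then $B\prec X(\cA)$.
\end{theorem}

All cases are obtained from one criterion.

\begin{lemma}\label{criterion}
Let $\cM$ be a collection of dyadic rectangles and let $\delta>0$. Let $\cB_Q\subseteq\cA$, $Q\in\cM$, be finite collections, no two of which have a member in common. For $R\in\cB_Q$, let $S_R\subseteq R$ satisfy $|S_R|\ge\delta|R|$, and let $u_R,v_R>0$. Assume that
\begin{equation}\label{mass}
\sum_{R\in\cB_Q}u_Rv_R|R|\ge\delta|Q|,
\end{equation}
and that for all $1<r,s<\infty$,
\begin{equation}\label{dom}
\Big\|\Big(\sum_Qa_Q^2\sum_{R\in\cB_Q}u_R^{2/r}v_R^{2/s}1_{S_R}\Big)^{1/2}\Big\|_{r,s}\le\Big\|\Big(\sum_Qa_Q^21_Q\Big)^{1/2}\Big\|_{r,s}.
\end{equation}
Then $X(\cM)\prec X(\cA)$.
\end{lemma}

\begin{proof}
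Put $A_{r,s}h_Q=\sum_{R\in\cB_Q}u_R^{1/r}v_R^{1/s}h_R$. By \eqref{square}, Lemma~\ref{support} and \eqref{dom}, this operator is bounded for the norm $\|\cdot\|_{r,s}$. The operator $A_{p',q'}^*A_{p,q}$ on $X(\cM)$ factors through $X(\cA)$. It is diagonal, and by \eqref{mass} its entries are at least $\delta$. By unconditionality it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
For the first row of \eqref{array}, apply the theorem of Gamlen and Gaudet to a single $\cA_I$. If $I$ is rich, we obtain $\ell^q$ or $L^q$, and $\ell^q\prec L^q$. If $I$ is full, we obtain $L^q$.

In the other cases we apply Lemma~\ref{criterion} to the model $\cM$ of $B$. We treat the rectangles $Q\in\cM$ one after another. Each time, we choose the new intervals so short that no rectangle of $\cA$ is used twice. Let $\Phi(x)$ denote the inner integral on the left of \eqref{dom}, so that the left side is $(\int\Phi^{r/s}dx)^{1/r}$.

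\paragraph{The space $L^p(L^q)$.}
We first use the selection procedure of C\'ordoba and Fefferman \cite{CF}. Let $C\subseteq\Omega$ have positive measure. Almost all of $C$ is covered by arbitrarily small $R\in\cA$ with $|R\cap C|\ge\frac34|R|$. Take a finite list of them that covers half of $C$. Go through the list, and keep $R$ if at most half of it is covered by the rectangles kept before.

Let $U$ be the union of the kept rectangles. Every listed rectangle lies in $\{M1_U>1/2\}$, so $|C|/2\le64|U|$. For a kept $R$, let $S_R$ be the part of $R\cap C$ not covered by the rectangles kept before it. These sets are pairwise disjoint, and
\begin{equation}\label{cf}
S_R\subseteq C,\qquad|S_R|\ge|R|/4,\qquad\sum_{R\text{ kept}}|R|\ge|C|/128 .
\end{equation}

Let $\Omega_x$ be the vertical section of $\Omega$. Choose $\beta>0$ such that $G=\{x:|\Omega_x|\ge\beta\}$ has positive measure. For $x\in G$, the set $D(x)=\{y\in\Omega_x:|\Omega_x\cap[0,y]|<\beta\}$ has measure $\beta$. For $Q=I\times J$ put
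$$C_Q=\{(x,y):x\in G[I],\ y\in D(x)[J]\}.$$
Let $\cB_Q$ be a family as in \eqref{cf} for $C=C_Q$, and put $u_R=1/|G|$, $v_R=1/\beta$. Since $|C_Q|=\beta|G||Q|$, we have \eqref{mass}. If $\sum_{\cB_Q}1_{S_R}$ is replaced by the larger function $1_{C_Q}$, then \eqref{dom} becomes an equality.

\paragraph{The spaces $L^p$, $L^p(\ell^q)$ and $L^p(K)$.}
Among $2m^2$ dyadic intervals there are $m$ which either have equal length or have lengths decreasing by factors of at least $4$. An infinite collection contains an infinite sequence of the second kind.

Let $1\le m\le\infty$, and let $G$ be a set of positive measure on which $\#\cT(x)\ge2m^2$. For $m=1$ it suffices that $\cT(x)\neq\emptyset$. Choose measurably $m$ such intervals $J_k(x)\in\cT(x)$. Remove from each $J_k(x)$ the shorter ones. This leaves pairwise disjoint sets $P_k(x)$ with $|P_k(x)|\ge|J_k(x)|/2$.

For $Q=I\times N_k$ put $G_{Q,J}=\{x\in G[I]:J_k(x)=J\}$. Choose finitely many $J$ for which these sets have positive measure and together cover half of $G[I]$. For each such $J$, apply (V) to $G_{Q,J}$ and the collection $\{I':I'\times J\in\cA\}$. Let $\cB_Q$ consist of the resulting rectangles $R=I'\times J$, and put
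$$S_R=\{(x,y):x\in I'\cap G_{Q,J},\ y\in P_k(x)\},\qquad u_R=\frac1{|G|},\qquad v_R=\frac{|N_k|}{|J|}.$$
Then $|S_R|\ge|R|/4$, and \eqref{mass} holds with $\delta=1/4$. Moreover,
$$\Phi(x)\le|G|^{-s/r}\sum_k|N_k|\Big(\sum_{I:\,x\in G[I]}a_{I\times N_k}^2\Big)^{s/2},$$
which gives \eqref{dom}. The cases $m=1$ and $m=\infty$ yield $L^p$ and $L^p(\ell^q)$.

For $L^p(K)$, choose pairwise disjoint sets $G_m$ of positive measure with $\#\cT\ge2m^2$ on $G_m$. Treat the model rectangles over $N_m$ as above, using the tree of $G_m$ indexed by the dyadic subintervals of $N_m$, and $u_R=|N_m|/|G_m|$. The $r$-th powers of both sides of \eqref{dom} are additive in $m$.

\paragraph{The space $F(\ell^q)$.}
Let $Q=I\times N$ be the next model rectangle. Let $\rho$ be one quarter of the length of the shortest $y$-side used so far, with $\rho=1$ at the start. Apply (V) to $\Gamma[I]$ and the collection of those $I'$ for which $\cA_{I'}$ has a member of length at most $\rho$. For each resulting $I'$ choose one such member $J$, and let $\cB_Q$ consist of these rectangles $R=I'\times J$.

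Above any $x$, the lengths of the chosen $y$-sides decrease by factors of at least $4$. Let $S_R$ be the set of $(x,y)\in R$ such that $x\in\Gamma[I]$ and $(x,y)$ lies in no rectangle chosen later. These sets are pairwise disjoint, and $|S_R|\ge|R|/3$. Put $u_R=1/|\Gamma|$ and $v_R=|N|/|J|$. Then \eqref{mass} holds, and
$$\Phi(x)\le|\Gamma|^{-s/r}\sum_{I\times N\in\cM:\ x\in\Gamma[I]}|a_{I\times N}|^s|N| .$$
The $y$-sides of the model rectangles above any point are pairwise disjoint, so this gives \eqref{dom}.

\paragraph{The space $F(L^q)$.}
Let $G=\sigma(\{I':I'\text{ is full}\})$. For each $I\in\cD$, apply (V) to $G[I]$ to obtain a finite collection $\cI_I$ of full intervals. Do this so that no interval is used twice. For all these intervals $I'$, choose pairwise disjoint sets $D(I')\subseteq\sigma(\cA_{I'})$ of positive measure.

Let $Q=I\times J^I$ with $I\in\cD_n$. For each $I'\in\cI_I$, apply (V) to $D(I')[J]$ and $\cA_{I'}$. Let $\cB_Q$ consist of the resulting rectangles $R=I'\times J'$, and put
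$$S_R=(I'\cap G[I])\times(J'\cap D(I')[J]),\qquad u_R=\frac1{|G|},\qquad v_R=\frac{|N_{n+1}|}{|D(I')|}.$$
Then $|S_R|\ge|R|/4$, and \eqref{mass} holds with $\delta=1/4$. Since the sets $D(I')$ are disjoint,
$$\Phi(x)\le|G|^{-s/r}\sum_{I:\,x\in G[I]}\int_0^1\Big(\sum_Ja^2_{I\times J^I}1_{J^I}\Big)^{s/2}dy .$$
This gives \eqref{dom}.

\paragraph{The spaces $\ell^p$, $\ell^p(\ell^q)$ and $\ell^p(L^q)$.}
Choose occupied, rich or full intervals $I_m$, respectively, with $|I_{m+1}|\le|I_m|/4$. The sets $H_m=I_m\setminus\bigcup_{l>m}I_l$ are pairwise disjoint, and $|H_m|\ge\frac23|I_m|$. For model rectangles over $N_m$ we use rectangles over $I_m$, with $u_R=|N_m|/|I_m|$.

In the first two cases, choose $J_{m,k}\in\cA_{I_m}$ with lengths decreasing in $k$ by factors of at least $4$. For $\ell^p$ only $k=1$ is needed. For $Q=N_m\times N_k$ take the single rectangle $R=I_m\times J_{m,k}$, with
$$S_R=H_m\times\Big(J_{m,k}\setminus\bigcup_{l>k}J_{m,l}\Big),\qquad v_R=|N_k|/|J_{m,k}| .$$

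In the third case put $D_m=\sigma(\cA_{I_m})$. For $Q=N_m\times J$, apply (V) to $D_m[J]$ and $\cA_{I_m}$. Take the resulting rectangles $R=I_m\times J'$, with $S_R=H_m\times(J'\cap D_m[J])$ and $v_R=1/|D_m|$.

In all three cases \eqref{mass} is immediate. For $x\in H_m$, the quantity $\Phi(x)$ is at most $(|N_m|/|I_m|)^{s/r}$ times the inner integral of the model over $N_m$. This gives \eqref{dom}.

\paragraph{The space $K$.}
At stage $m$ we treat $N_m\times N_k$ for all $k\le m$. Choose a $6m^2$-crowded interval $I_m$ whose length is at most one quarter of the length of every $x$-side used so far. Take finitely many rectangles of $\cA$ with $x$-sides in $I_m$ such that more than $6m^2$ of their $y$-sides occur above each point of a set of measure at least $|I_m|/3$. List these rectangles by non-increasing length of the $x$-side.

Say that two dyadic intervals \emph{conflict} if they intersect and the ratio of the longer length to the shorter is less than $2m$. An interval conflicts with at most $6m$ intervals, itself included. Go through the list. When $R=I\times J$ is reached, let $k-1$ be the number of rectangles already accepted at this stage whose $x$-side contains $I$. Accept $R$, and put it into $\cB_{N_m\times N_k}$, if $k\le m$ and $J$ conflicts with none of their $y$-sides.

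An earlier rectangle whose $x$-side meets $I$ has $x$-side containing $I$. Hence the rectangles accepted above a point $x$ receive the ranks $k=1,2,\dots$ in turn. If fewer than $m$ are accepted above $x$, then each listed $y$-side above $x$ conflicts with an accepted one, so there are fewer than $6m^2$ such $y$-sides. It follows that the $x$-sides in each $\cB_{N_m\times N_k}$ are pairwise disjoint and have total length at least $|I_m|/3$.

For an accepted $R=I\times J$, let $S_R$ consist of the $(x,y)\in R$ such that $x\notin\bigcup_{l>m}I_l$ and $y$ lies in no shorter $y$-side accepted above $x$ at stage $m$. These sets are pairwise disjoint, and $|S_R|\ge\frac23\cdot\frac12|R|$. Put $u_R=|N_m|/|I_m|$ and $v_R=|N_k|/|J|$. Then \eqref{mass} holds with $\delta=1/3$, and \eqref{dom} follows as in the preceding paragraph.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
Let $Y$ be the direct sum of the admissible spaces. Theorem~\ref{embed} and the second part of \eqref{pel} give $X(\cA)\simeq X(\cA)\oplus Y$. By Theorem~\ref{cut}, $X(\cA)$ is a finite direct sum of spaces, each complemented in a summand of $Y$. The first part of \eqref{pel} gives $X(\cA)\oplus Y\simeq Y$. \qed

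\paragraph{Remark.}
The collection $\{I\times N_{n+1}:I\in\cD_n,\ n\ge0\}$ spans $F(\bR)$. Its admissible spaces are $\ell^p$, $K$ and $F(\ell^q)$. Hence $F(\bR)\simeq F(\ell^q)$.

\section{Telling the spaces apart}\label{distinct}

Throughout this section $p$, $q$ and $2$ are distinct. Put
$$(Y_1,\dots,Y_4)=\big(0,\ L^q,\ \ell^p(L^q),\ F(L^q)\big),\qquad(Z_1,\dots,Z_4)=\big(0,\ L^p,\ L^p(K),\ L^p(\ell^q)\big).$$

\begin{theorem}\label{notin}
No space $B_{ij}$ of the array satisfies $B_{ij}\prec Y_i\oplus Z_j$.
\end{theorem}

The proof shows that operators factoring through $Y_i$ or $Z_j$ have many small diagonal entries. We say that $T$ factors through $Y$ with constant $C$ if $T=BA$, where $A$ maps into $Y$, $B$ is defined on $Y$, and $\|A\|\|B\|\le C$.

\subsection{Small diagonals}

We start with a finite form of the disjointification argument of Kadec and Pe{\l}czy\'nski \cite{KP}.

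\begin{lemma}\label{kp}
Let $1<r,s,t<\infty$ with $r\notin\{s,t\}$, and let $\delta,C>0$. Suppose that $\varphi_k,\psi_k\ge0$, $k\le d$, are functions on a measure space such that $\int\varphi_k\psi_k\ge\delta$ and, for every set $\Lambda$ of indices,
$$\Big\|\Big(\sum_{k\in\Lambda}\varphi_k^t\Big)^{1/t}\Big\|_s\le C(\#\Lambda)^{1/r},\qquad\Big\|\Big(\sum_{k\in\Lambda}\psi_k^{t'}\Big)^{1/t'}\Big\|_{s'}\le C(\#\Lambda)^{1/r'} .$$
Then $d$ is bounded in terms of $r,s,t,\delta,C$.
\end{lemma}

\begin{proof}
By symmetry we may assume $t<r$. Note that $\|\varphi_k\|_s\le C$ and $\|\psi_k\|_{s'}\le C$. Fix $m$ with $\frac\delta{2C}\,m^{|1/s-1/r|}>C$. Then fix $0<\eta<C^s$ with $C(m\eta)^{1/s}\le\delta/2$. Colour a pair $\{j,k\}$ according to whether $\int\min(\varphi_j,\varphi_k)^s\le\eta$. By Ramsey's theorem, it suffices to bound the size of a homogeneous set of each colour.

Suppose that all pairs from a set of $m$ indices satisfy the inequality. Let $S_k$ be the set where $\varphi_k$ is strictly larger than the other $m-1$ functions. These sets are disjoint, and $\int_{S_k^c}\varphi_k^s\le m\eta$. Hence $\int_{S_k}\varphi_k\psi_k\ge\delta/2$, so both $\|1_{S_k}\varphi_k\|_s$ and $\|1_{S_k}\psi_k\|_{s'}$ are at least $\delta/(2C)$. Therefore
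$$\tfrac{\delta}{2C}\,m^{1/s}\le Cm^{1/r}\qquad\text{and}\qquad\tfrac\delta{2C}\,m^{1/s'}\le Cm^{1/r'} .$$
One of these contradicts the choice of $m$.

Suppose that all pairs from a set of $n\ge2$ indices violate the inequality. Put $\theta=\eta/(8C^s)$, and let $\varphi$ be, pointwise, the $\lceil\theta n\rceil$-th largest of these $n$ functions. Then
$$\sum_{j\ne k}\min(\varphi_j,\varphi_k)^s\le2\theta n\sum_k\varphi_k^s+n^2\varphi^s .$$
Integrating gives $\int\varphi^s\ge\eta/4$. Since $\sum_k\varphi_k^t\ge\theta n\,\varphi^t$, we get $(\theta n)^{1/t}(\eta/4)^{1/s}\le Cn^{1/r}$. As $t<r$, this bounds $n$.
\end{proof}

\begin{lemma}\label{local}
Let $1<r,s<\infty$ with $r\notin\{2,s\}$. If an operator on $\ell^r_d$ or $\ell^r$ factors through $L^s$ with constant $C$, then the number of its diagonal entries of modulus at least $\delta$ is bounded in terms of $r,s,\delta,C$.
\end{lemma}

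\begin{proof}
Normalise so that $\|A\|=\|B\|$. By Khintchine's inequality, Lemma~\ref{kp} applies with $t=2$ to $\varphi_k=|Ae_k|$ and $\psi_k=|B^*e_k^*|$.
\end{proof}

We divide the natural bases of four spaces $U$ into finite \emph{levels}. In $\ell^q$, the levels are consecutive blocks of $1,2,3,\dots$ unit vectors. In $F(\bR)$, and in the spans of the Haar functions in $L^p$ and $L^q$, the $k$-th level is indexed by $\cD_k$. For an operator $T$ on $U$, let $\mu_k(T)$ be the arithmetic mean of its diagonal entries on the $k$-th level.

\begin{proposition}\label{mean}
Let $(U,Y)$ be one of the four pairs below. If an operator $T$ on $U$ factors through $Y$, then $\mu_k(T)\to0$.
$$
\begin{array}{cc|cccc}
U&Y&r&\rho&t&s\\ \hline
\ell^q&L^p(K)&q&q&p&p\\
L^q&L^p(\ell^q)&q&2&q&p\\
F(\bR)&\ell^p(L^q)&p&q&p&q\\
L^p&F(L^q)&p&2&q&q
\end{array}
$$
\end{proposition}

\begin{proof}
We first explain the exponents. The normalised basis vectors $e_\alpha$ of a level with $d$ elements span $\ell^r_d$, and this span is uniformly complemented. For a choice of signs put
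$$z=d^{-1/r}\sum\pm e_\alpha,\qquad z^*=d^{-1/r'}\sum\pm e_\alpha^* .$$
The average of $\langle Tz,z^*\rangle$ over all signs is the mean diagonal entry of $T$ on that level. If $z_l,z_l^*$ come from different levels, then
\begin{equation}\label{rho}
\Big\|\sum a_lz_l\Big\|\le C\|a\|_{\ell^\rho},\qquad\Big\|\sum a_lz_l^*\Big\|\le C\|a\|_{\ell^{\rho'}} .
\end{equation}
This follows from the square function when $\rho=2$, and from the definition of the norm and H\"older's inequality when $\rho=q$.

The space $Y$ is complemented in a space $\widetilde Y=L^p(\nu;(\sum_nE_n)_{\ell^t})$. It is invariant under the projections $P_n$ onto the first $n$ coordinates, and $P_nY\prec L^s$. In the first three cases $Y=\widetilde Y$, with $\nu$ a point mass in the third. In the fourth we use the model of $F(L^q)$, with $E_n=L^q(N_n)$; here $P_nY$ involves only finitely many $x$-sides. In every case $r\notin\{2,s\}$ and $\rho\notin\{p,t\}$.

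Write $T=BA$, and extend $B$ to $\widetilde Y$. For fixed $n$, Lemma~\ref{local} shows that $\mu_k(BP_nA)\to0$ as $k\to\infty$. For fixed $k$, we have $\mu_k(BP_nA)\to\mu_k(T)$ as $n\to\infty$.

Suppose that $|\mu_k(T)|>2\delta$ for infinitely many $k$. We can then choose increasing sequences $(k_l)$ and $(n_l)$ such that the projections $\Delta_l=P_{n_l}-P_{n_{l-1}}$ satisfy $|\mu_{k_l}(B\Delta_lA)|>\delta$. Choose signs on level $k_l$ such that
$$|\langle\Delta_lAz_l,\ \Delta_l^*B^*z_l^*\rangle|>\delta .$$
Let $\varphi_l$ and $\psi_l$ be the pointwise norms of $\Delta_lAz_l$ and $\Delta_l^*B^*z_l^*$. Then $\int\varphi_l\psi_l\,d\nu>\delta$. The function $(\sum_{l\in\Lambda}\varphi_l^t)^{1/t}$ is the pointwise norm of
$$\sum_{l\in\Lambda}\Delta_lAz_l=\operatorname*{Ave}_\varepsilon\Big(\sum_{l\in\Lambda}\varepsilon_l\Delta_l\Big)A\Big(\sum_{l\in\Lambda}\varepsilon_lz_l\Big).$$
By \eqref{rho}, its $L^p$ norm is at most $C\|A\|(\#\Lambda)^{1/\rho}$. The dual estimate for the $\psi_l$ follows in the same way. This contradicts Lemma~\ref{kp} with the exponents $\rho,p,t$ in place of $r,s,t$.
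\end{proof}

\subsection{Proof of Theorem~\ref{notin}}

Let $\cM$ be the model of $B_{ij}$. Suppose that the identity of $X(\cM)$ equals $T_1+T_2$, where $T_1$ factors through $Y_i$ and $T_2$ through $Z_j$. Put $d_\kappa(Q)=\langle T_\kappa h_Q,h_Q\rangle/|Q|$, so that $d_1+d_2=1$. Compressions of $T_1$ and $T_2$ to subcollections of $\cM$ factor through the same spaces, with uniformly bounded constants.

\paragraph{The fibres.}
The \emph{fibre} over an $x$-side $I$ is the span of the $h_{I\times J}$ with $I\times J\in\cM$. For $j=1,2,3,4$ it is, respectively, one-dimensional, a space $\ell^q_m$, the space $\ell^q$, or the span of the Haar functions in $L^q$. We shall use the following fact.
\begin{itemize}
\item[($*$)] An operator on a fibre which factors through $Z_j$ has a diagonal entry less than $1/2$. If $j=2$, we require $m$ to be large in terms of the factorisation constant.
\end{itemize}
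This is trivial for $j=1$. It follows from Lemma~\ref{local} for $j=2$, and from the first two cases of Proposition~\ref{mean} for $j=3,4$.

\paragraph{The rows $i=1,2,3$.}
By ($*$), for each $x$-side $I$ we can select a rectangle $Q_I\in\cM$ over $I$ with $d_2(Q_I)<1/2$. When $j=2$ we omit finitely many $I$. Thus $d_1(Q_I)>1/2$.

If $i=1$, this is impossible because $T_1=0$. If $i=2$, the normalised functions $h_{Q_I}$ form the unit vector basis of $\ell^p$. Since $T_1$ factors through $L^q$, this contradicts Lemma~\ref{local}. If $i=3$, they form the natural basis of $F(\bR)$. Since $T_1$ factors through $\ell^p(L^q)$, this contradicts the third case of Proposition~\ref{mean}.

\paragraph{The row $i=4$.}
Put $I_0=[0,1)$, except that for $j=2$ we put $I_0=N_m$ with $m$ large. Fix $J$ with $I_0\times J\in\cM$. The functions $h_{I\times J}$, $I\subseteq I_0$, form a copy of the Haar system in $L^p$. By the fourth case of Proposition~\ref{mean}, the mean of $d_1$ on some level is less than $1/2$. So there are signs such that the function $z_J=\sum\pm h_{I\times J}$, summed over that level, satisfies
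$$\langle T_2z_J,z_J\rangle>|I_0\times J|/2 .$$
The series $\sum_Ja_Jz_J$ and $\sum_Ja_Jh_{I_0\times J}$ have the same square function. Hence $h_{I_0\times J}\mapsto z_J$ defines operators $A$ and $A'$, bounded for $\|\cdot\|_{p,q}$ and $\|\cdot\|_{p',q'}$ respectively, with norms independent of $m$. The operator $(A')^*T_2A$ acts on the fibre over $I_0$ and factors through $Z_j$. All its diagonal entries exceed $1/2$, contrary to ($*$). \qed

\subsection{Proof of Theorem~\ref{count}}

Since $B\le B'$ implies $B\prec B'$, it follows from \eqref{pel} that the sum over a subset of the array is isomorphic to the sum over the ideal it generates. By Theorem~\ref{main}, each $X(\cA)$ is therefore isomorphic to the sum over a non-empty ideal. Conversely, every such sum occurs: place rescaled copies of the models of its summands in disjoint vertical strips.

Suppose that $B_{ij}$ belongs to one ideal and not to another. Every member of the second ideal then has row index less than $i$ or column index less than $j$. It is therefore complemented in $Y_i$ or in $Z_j$. So the sum over the second ideal is complemented in $Y_i\oplus Z_j$. By Theorem~\ref{notin}, the sum over the first is not complemented in the sum over the second.

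It remains to count the ideals. Let $a_i$ be the largest column index that occurs in row $i$, with $a_i=0$ if there is none. Then $a_1,a_3\in\{0,3,4\}$ and $a_2,a_4\in\{0,\dots,4\}$. These numbers describe an ideal precisely when
$$a_3\le a_2,\qquad a_4\le a_2,\qquad a_1\ge a_2\ \text{ if }a_2\ge3,\qquad a_3\ge a_4\ \text{ if }a_4\ge3 .$$
For $a_2=0,1,2,3,4$ there are $3,6,9,14,12$ solutions respectively. This makes $44$ ideals, one of which is empty. \qed

\paragraph{Remark.}
Theorem~\ref{main} also holds when two of $p$, $q$, $2$ coincide, but then some spaces of the array coincide as well. For $p=q$ only $\ell^p$ and $L^p$ remain. Our proofs use Stein's inequality and duality, and do not cover $p=1$ or $q=1$.

Proposition~\ref{split} has evident analogues in more variables. This suggests the following statement, which we have not proved.

\begin{conjecture}
For all $1<p_1,\dots,p_n<\infty$, the subsequences of the $n$-parameter Haar system span only finitely many isomorphic types of subspaces of $L^{p_1}(L^{p_2}(\cdots L^{p_n}))$.
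\end{conjecture}

\end{document}
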